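# The sample complexity of Rényi entropy, uniformly in order, accuracy and confidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constant factors, the number of samples needed to estimate the order-$\alpha$ Rényi entropy of a distribution on $k$ symbols to additive error $\varepsilon$ with failure probability $\delta$. The formula is explicit and covers all $k\ge2$, all real $\alpha\in[1,\infty]$, all $\delta\le1/3$, and all $\varepsilon$ below a universal constant. For noninteger orders, earlier matching bounds fixed the confidence and also fixed either the order or the accuracy. The result is new even for Shannon entropy, where it determines the dependence on $\delta$.

## 1. Introduction

For a distribution $p$ on $k$ symbols, let $H_\alpha(p)=(1-\alpha)^{-1}\log\sum_i p_i^\alpha$, extended by continuity to $\alpha=1,\infty$. Let $n^*=n^*(k,\alpha,\varepsilon,\delta)$ be the least number of i.i.d. samples from which some estimator has error at most $\varepsilon$ with probability at least $1-\delta$, for every $p$. Logarithms are natural. Put
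$$t=\log(1/\delta),\qquad \beta=\alpha-1,\qquad K=k^{1-1/\alpha}.$$

### Previous results

Building on Acharya, Orlitsky, Suresh and Tyagi [6], Adibi and Krysta [1] proved, for constant $\varepsilon$ and $\delta$, that $n^*\asymp\alpha K$ for integers $2\le\alpha\lesssim\log k$ and that $n^*\asymp k\log k$ for $\alpha=\infty$. They asked about noninteger orders and about the joint dependence on $(k,\alpha,\varepsilon,\delta)$. The best results known to us are the following.

- **Integer orders $\alpha\ge2$.** Skórski [3] proved $n^*\asymp K\varepsilon^{-2}(\min\{\alpha\varepsilon,\log k\}+t)$ with universal constants. Wang [5] treats min-entropy at high confidence.
- **Fixed noninteger order $\alpha>1$, $\delta=1/3$.** Wang [4] proved $n^*\asymp_\alpha k/(\varepsilon^{1/\alpha}\log k)+K/\varepsilon^2$.
- **Fixed accuracy, $\delta=1/3$.** Adibi and Krysta [2] characterized $n^*$ uniformly in $\alpha>1$ through the root of a scalar inequality. Their constants and their lower threshold on $k$ depend on $\varepsilon$.
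- **Shannon entropy.** For $\delta=1/3$, $n^*\asymp k/(\varepsilon\log k)+\varepsilon^{-2}\log^2k$ [7, 8, 9]. For general $\delta$, Hao and Orlitsky [10] give the lower bound $k/(\varepsilon\log k)+t\varepsilon^{-2}\log^2k$. Their upper bound has second term $(t/\varepsilon^2)^{1+\gamma}$, for fixed $\gamma>0$.

### The new result

Define
$$G=\min\{\log k,\ \alpha/\beta\},\qquad V=\frac K{\varepsilon^2}\Big(\min\{\alpha\varepsilon,\log k\}+G^2t\Big).$$
For noninteger $\alpha>1$ put
$$m=\lfloor\alpha\rfloor,\quad \theta=\alpha-m,\quad D=\theta(1-\theta),\quad \omega=2\beta\varepsilon,\quad w=\min\{\omega,1\},\quad z=\omega/D.$$
For $\alpha=1$ use the limit $z=2\varepsilon$. Let
$$\Phi=\begin{cases}\alpha^{-2}u^4z^{-1/\alpha},\ \text{ where } u=\min\{\alpha,\log(e/z)\},& z\le1,\\ \alpha^{-2}(D/w)^2e^{-z},&z>1,\end{cases}$$
$$Y=\alpha^{-2}(k/t)^{1/\alpha}\Phi,\qquad \Lambda=\alpha\log(e+Y),\qquad B=\frac{k\Phi}{\Lambda}.$$
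Set $J=0$ if $z\le1$. If $z>1$, set
$$\ell=\log\Big(e+\frac{\alpha K}{B}\Big(\frac t{Dw}\Big)^{1/\alpha}\Big),\qquad J=\alpha K\Big(\frac{t}{D\ell w}\Big)^{1/\alpha}.$$

**Theorem 1.** There is a universal $\varepsilon_0>0$ such that for all $k\ge2$, $\alpha\in[1,\infty]$, $0<\varepsilon\le\varepsilon_0$ and $0<\delta\le1/3$,
$$n^*\asymp\begin{cases}V,&\text{if $\alpha\in\{2,3,\dots\}$ or $\alpha>\log k$},\\ V+B+J,&\text{otherwise.}\end{cases}$$
The implied constants are universal.

The term $V$ comes from sampling noise and $B$ from polynomial approximation. The term $J$ comes from their interaction near integer orders.

The first line is essentially known [3, 5]. The second line is the contribution of this paper. It answers the joint-dependence question of [1], and it contains the rates listed above for $\varepsilon\le\varepsilon_0$. We do not treat $\alpha<1$, which [4] covers at fixed order, or constants $\varepsilon\in(\varepsilon_0,1/2)$, which [2] covers.

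Here are three new special cases.

**(a) Shannon entropy and nearby orders.** Uniformly for $1\le\alpha\le3/2$ (see (4) below),
$$n^*\asymp\frac{k}{\varepsilon^{1/\alpha}\log(e+k/t)}+\frac{KG^2t}{\varepsilon^2}.$$
Thus high confidence reduces the logarithmic saving. For $\alpha=1$, constant $\varepsilon$ and $t=k/\log^3k$, the answer is $k/\log\log k$, while the lower bound in [10] gives $k/\log k$.

**(b) Fixed noninteger order.** Here $n^*\asymp_\alpha k/(\varepsilon^{1/\alpha}\log k)+Kt/\varepsilon^2$. Indeed $J\lesssim_\alpha V$, and whenever $k\varepsilon^{-1/\alpha}\ge Kt/\varepsilon^2$ we have $t/\varepsilon\le k^{1/\alpha}$, so that $\Lambda\asymp_\alpha\log k$.

**(c) Polylogarithmic dependence on accuracy.** For half-integers $3/2\le\alpha\le(\log k)^{1/3}$, with $e^{-\alpha}\le\alpha\varepsilon\le1/8$ and $\delta=1/3$,
$$n^*\asymp\frac{k\log^4(1/(\alpha\varepsilon))}{\alpha^2\log k}.$$
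This behaviour is not visible when either $\alpha$ or $\varepsilon$ is fixed.

**Sources of the methods.** Polynomial estimators and moment matching go back to [7, 8, 9]. Gamma-ratio statistics, margins inside the exact accuracy band, a linear correction near order one, and priors with one unmatched moment appear in [2]. Lemma 3 adapts the self-bounding argument of [3] to real orders, and the plateau in §4.1 follows [3]. Interpolation weights are used as priors in [2, 4]. The uniformity here comes from an integral formula for the estimator, two explicit signed measures (Lemmas 7 and 8), and a block construction for small $\delta$.

## 2. Conventions

The letters $c,C$ and the symbols $\lesssim,\asymp$ refer to positive universal constants. Numbered constants stay fixed within the argument that introduces them. We take $\varepsilon_0\le1/4$. Then $\omega\le\alpha$ and $z\ge2\varepsilon$, and $z\le4\varepsilon\le1$ when $\alpha\le3/2$.

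The function $H_\alpha(p)$ is jointly continuous for $\alpha\in[1,\infty]$. So an $\varepsilon$-accurate estimator at one order is $2\varepsilon$-accurate at all sufficiently close orders. At $\alpha=1$ and $\alpha=\infty$ the claimed rate is continuous in $\alpha$ and changes by a bounded factor when $\varepsilon$ doubles. We may therefore assume $1<\alpha<\infty$.

For noninteger $\alpha$ let $d\rho(s)=\pi^{-1}\sin(\pi\theta)s^{\theta-1}ds$ on $(0,\infty)$. Then $\sin\pi\theta\asymp D$, and
$$\int\frac{x}{x+s}\,d\rho=x^\theta,\qquad \int e^{-vs}d\rho=\frac{v^{-\theta}}{\Gamma(1-\theta)}.\tag{1}$$

Put $V'=K(\alpha/\varepsilon+G^2t/\varepsilon^2)$. It equals $V$ when $\alpha\varepsilon\le\log k$. For $\alpha\ge3/2$ we have $w\ge\varepsilon$, so the inequality $\alpha y^{1/\alpha}\lesssim\alpha+y$ gives
$$\alpha K(t/w^2)^{1/\alpha}\lesssim V'.\tag{2}$$

The definitions give $B=\alpha Kt^{1/\alpha}Y/\log(e+Y)$ and $B\lesssim\alpha k\varepsilon^{-1/\alpha}$. If $z>1$, then $B\le ke^{-z}$ and $J\ell^{1/\alpha}=B(e^\ell-e)$. Together with (2), this yields
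$$J\le Be^\ell,\qquad Be^{\ell/4}\lesssim B+J,\qquad \ell\ge z-\frac{\log k}\alpha,\qquad J\lesssim(z/\ell)^{1/\alpha}V'.\tag{3}$$

For $\alpha\le3/2$ we have $\Phi\asymp\varepsilon^{-1/\alpha}$ and
$$V+B\asymp V+\frac{k\varepsilon^{-1/\alpha}}{\log(e+k/t)}.\tag{4}$$
Indeed, if $k/t\ge\varepsilon^{-1/2}$ then $\Lambda\asymp\log(e+k/t)$. Otherwise $k\varepsilon^{-1/\alpha}\le t\varepsilon^{-3/2}\lesssim V$.

## 3. The upper bound

**Proposition 2.** For every noninteger $\alpha>1$, $n^*\lesssim V'+B+J$.

This implies the upper bound in Theorem 1, as follows.

- For noninteger $\alpha\le\log k$, we have $V'=V$.
- For noninteger $\alpha>\log k$, we have $K\ge k/e$, so $B\lesssim V'$. If $z>1$, then (3) gives $\ell\ge z/2$ and $J\lesssim V'$.
- As the order tends to an integer at least $2$, we have $z\to\infty$ and $B\to0$, and again $J\lesssim V'$ by (3). Continuity gives $n^*\lesssim V'$ at that integer.
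- Finally, $V'\asymp V$ for $\alpha\le\alpha_*=\lceil1+2\varepsilon^{-1}\log k\rceil$. For larger orders, estimate $H_{\alpha_*}$ to accuracy $\varepsilon/2$. This suffices because $H_\infty\le H_\alpha\le H_{\alpha_*}\le H_\infty+\log k/(\alpha_*-1)$; see [1, Lemma 3.1].

To prove the proposition, let $n=C_0(V'+B+J)$, where the large constant $C_0$ is chosen last. Draw $\mathrm{Poi}(n)$ samples. This number exceeds $2n$ with probability at most $e^{-n/3}\le\delta/2$. The counts $N_i\sim\mathrm{Poi}(x_i)$, with $x_i=np_i$, are independent. Put
$$\lambda=n/k,\qquad S=n/K,\qquad \sigma=S/\alpha\ge C_0,\qquad P=\sum_i x_i^\alpha\ \ge\ k\lambda^\alpha=S^\alpha.$$
It suffices to find a statistic $T$ such that, with probability at least $1-\delta/2$,
$$e^{-\omega/2}P\le T\le e^{\omega/2}P.\tag{5}$$
The estimator is then $-\beta^{-1}\log(T/n^\alpha)$.

### 3.1 Gamma-ratio statistics

Let $\psi_j(N)=\mathbf 1\{N\ge j\}\,N!/\Gamma(N+1-\alpha)$. For $j>\alpha$ and $N\sim\mathrm{Poi}(x)$, the series for the incomplete Gamma function gives
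$$\mathbb E\psi_j(N)=x^\alpha\,\mathbb P(\mathrm{Gamma}(j-\alpha)\le x).\tag{6}$$
Write $Z=\sum_i\psi_{m+2}(N_i)$, so that $\mathbb EZ\le P$.

**Lemma 3.** If $0<\eta\le1$ and $r\ge C(\alpha/\eta+t/\eta^2)$, then with probability at least $1-\delta/4$,
$$e^{-\alpha\eta}\le\frac{Z+r^\alpha}{\mathbb EZ+r^\alpha}\le e^{\alpha\eta}.$$

*Proof.* For $\psi=\psi_{m+2}$ we have $\psi(N)\le N^\alpha$ and $0\le\psi(N)-\psi(N-1)\le3\alpha\psi(N)/N$. Let $F=(Z+r^\alpha)^{1/\alpha}$, and let $\nabla_i$ denote the decrease caused by lowering $N_i$ by one. Then $\nabla_iZ\le3\alpha F^{\alpha-1}\le F^\alpha/2$. Hence $\nabla_iF\le6F^{1-\alpha}\psi(N_i)/N_i$, which gives
$$0\le\nabla_iF\le6,\qquad\sum_iN_i\nabla_iF\le6F.$$

The modified logarithmic Sobolev inequality for independent Poisson variables [11], after shifting each count by one, reads
$$\mathrm{Ent}(e^f)\le\sum_i\mathbb E[N_i\,\nabla_ie^f\,\nabla_if].$$
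For $f=vF$ with $|v|\le1$, the right side is at most $Cv^2\mathbb E[Fe^{vF}]$. So $\phi(v)=\log\mathbb Ee^{vF}$ satisfies $(\phi/v)'\le C\phi'$. Integrating from $0$ gives, for $|v|\le c$,
$$\phi(v)\le \frac{v\,\mathbb EF}{1-Cv}\le(v+2Cv^2)\,\mathbb EF.$$

Since $\mathbb EF\ge r$, Chernoff's bound gives $|F/\mathbb EF-1|\lesssim\sqrt{t/r}$ with the required probability. Also $F^\alpha\le(\mathbb EF)^\alpha e^{\alpha F/\mathbb EF-\alpha}$. Taking $v=\alpha/\mathbb EF$ therefore gives $1\le\mathbb E[F^\alpha]/(\mathbb EF)^\alpha\le e^{C\alpha^2/r}$. The two estimates prove the lemma. ∎

### 3.2 A polynomial correction

Call a polynomial $g$ of degree $d$ *admissible* if $g(0)=1$, all its roots lie in $(0,1]$, and $|g|\le1$ on $[0,1]$. Then $|g(\zeta)|\le g(-|\zeta|)$ for complex $\zeta$. Outside $[0,1]$, $|g(y)|$ is at most $|T_d(1-2y)|$, where $T_d$ is the Chebyshev polynomial. Thus for $y\ge0$,
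$$|g(y)|\le\max\{1,4y\}^d,\qquad1\le g(-y)\le\min\{(2+4y)^d,\ e^{2d\sqrt y}\}.$$

We use two admissible families: $T_d(1-2y)$, and the Fejér polynomials defined by
$$\mathcal F_d(\sin^2v)=\Big(\frac{\sin (d+1)v}{(d+1)\sin v}\Big)^2.$$
On $[0,1]$ we have $0\le\mathcal F_d(y)\le(1+d^2y/10)^{-1}$. For $(d+1)^2y\ge2$ this follows from the definition. For smaller $y$, use $\mathcal F_d(y)\le1-y/y_1$, where $y_1=\sin^2\frac\pi{d+1}$ is the first root.

Fix $0<\lambda_0\le\lambda$, an even integer $L\ge\alpha$, and admissible $g_1,g_2$ with $\deg g_1\le m$ and $\deg g_2=L$. Set
$$U(x)=g_1(\lambda_0/x),\qquad Q(x)=g_2\big(x/(4L)\big),\qquad W(x)=e^{-x}Q(x).$$
Then $|W|\le e^{-x}$ on $[0,4L]$, and $0\le W\le e^{-x/2}$ on $[4L,\infty)$. Define polynomials of degree at most $m+L$ by
$$\Pi_s(x)=\frac{x^{m+1}}{x+s}\Big(1-\frac{U(x)Q(x)}{U(-s)Q(-s)}\Big),\qquad q^\circ=\int e^{-s}\Pi_s\,d\rho.$$
By (1) and (6), $\mathbb E\psi_{m+1}(N)=x^{m+1}\int\frac{1-e^{-x-s}}{x+s}d\rho$. Therefore
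$$f_0(x):=\mathbb E\psi_{m+1}(N)+e^{-x}q^\circ(x)=x^\alpha-x^mU(x)W(x)\int\frac{x}{x+s}\,\frac{d\rho}{U(-s)W(-s)}.\tag{7}$$

For any polynomial $q=\sum q_jx^j$, the statistic $h_q(N)=N!\,q_N$ has mean $e^{-x}q(x)$. In particular, $\psi_{m+2}+h_q$ has mean $f_0$ when
$$q=q^\circ+x^{m+1}/\Gamma(2-\theta).\tag{8}$$
With $\lambda_1=\min\{\lambda_0,\alpha\}$, this polynomial satisfies
$$\max_{|\zeta|=r}|q(\zeta)|\le C^\alpha r^\alpha e^{C\sqrt{Lr}}\qquad(r\ge\lambda_1).\tag{9}$$
To see this, choose $r'\in\{r,4r\}$ with $|r'-s|\ge(r+s)/3$. On $|\zeta|=r'$ we have $|Q(\zeta)|\le e^{2\sqrt{Lr}}$ and
$$|U(\zeta)|/U(-s)\le\min\{(2+4\lambda_0/r)^m,\ (1+s/r)^m\}\le6^me^{s/2}.$$
By the maximum principle, $|\Pi_s|\le C^\alpha r^m\frac r{r+s}e^{s/2+2\sqrt{Lr}}$ on $|\zeta|=r$. Integrating with (1) proves (9) for $q^\circ$. The added monomial clearly satisfies (9) too.

**Lemma 4.** Let $q$ have degree at most $3L$ and satisfy (9). Put $\Xi=C^L\alpha^\alpha t$ and $\tilde P=\sum_i x_i^\alpha\min\{1,x_i\}$. With probability at least $1-\delta/4$, the sum $\sum_ih_q(N_i)$ is within $\sqrt{\Xi P}+\Xi$ of its mean. If $\lambda_0\le10^5/L$, this bound can be replaced by
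$$\sqrt{(C\alpha)^\alpha tP}+\sqrt{\Xi\tilde P}+\Xi.$$

*Proof.* Cauchy's estimates at radii $\lambda_1$ and $L$ give $|q_j|\le C^L\lambda_1^{\alpha-j}$ for $j\le m$, and $|q_j|\le C^LL^{\alpha-j}$ for $j>m$. Since $L^\alpha\le e^L\alpha^\alpha$ and $e^{-x}\max\{1,x/L\}^{3L}\le C^L$, we get
$$|h_q|\le C^L\alpha^\alpha,\qquad \mathbb E|h_q(N)|\le C^L(x^\alpha+\lambda_1^\alpha).$$
Bernstein's inequality gives the first bound.

Suppose $\lambda_0\le10^5/L$. The radii $\lambda_1$ and $\lambda_1+1/L$ now give $|q_j|\le C^\alpha\lambda_1^{\alpha-j}$ for $j\le m$, and $|q_{m+1}|\le C^\alpha L^{1-\theta}$. Split the sum $\mathbb Eh_q(N)^2=e^{-x}\sum_j j!\,q_j^2x^j$.

- The terms $j\le m$ total at most $(C\alpha)^\alpha(x^\alpha+\lambda_1^\alpha)$.
- The term $j=m+1$ is at most $(C\alpha)^\alpha x^\alpha(1+L^2x)e^{-x}$.
- The remaining terms have $j-\alpha\ge1$ and total at most $C^L\alpha^\alpha x^\alpha\min\{1,x\}$.

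Sum over the symbols and apply Bernstein's inequality again. ∎

**Lemma 5.** Suppose $z\le1$. Take $\lambda_0=\lambda/4$, and let $g_1,g_2$ be the Chebyshev choices of degrees $m,L$. If $\lambda L\ge C_1\Phi$ for a large enough $C_1$, then $\sum_i|f_0(x_i)-x_i^\alpha|\le\omega P/10$.

*Proof.* We have $x^m|U(x)|\le\max\{x,\lambda\}^m$ and $x/(x+s)\le(\max\{x,\lambda\}/\max\{s,\lambda\})^\theta$. By (7), the total bias is at most $CDPI$, where
$$I=\int_0^\infty\frac{\min\{1,s/\lambda\}^\theta}{U(-s)W(-s)}\,\frac{ds}s.$$
The identity $T_d(1+2y)=\cosh(2d\operatorname{arsinh}\sqrt y)$ gives $W(-s)\ge\frac12e^{\sqrt{Ls}/2}$ and $U(-s)\ge(1+\lambda/(2s))^m$. For $s\ge\lambda$ it also gives $U(-s)\ge\frac12e^{m\sqrt{\lambda/s}/2}$.

The first two bounds yield
$$I\le C^\alpha\int_0^\infty(s/\lambda)^\alpha e^{-\sqrt{Ls}/2}\frac{ds}s\le\Big(\frac{C\alpha^2}{\lambda L}\Big)^\alpha.$$
Alternatively, split the integral at $\lambda$ and substitute $s=m\sqrt{\lambda/L}\,v^2$ in the upper part. As $m^2\lambda L\ge C_1u^4/4\ge1$, this yields
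$$I\lesssim(2/3)^m+\exp\big(-(m^2\lambda L)^{1/4}/2\big).$$

If $u\ge\alpha C_1^{-1/8}$, the first estimate gives $I\le(CC_1^{-1/2})^\alpha z$. Otherwise $z=e^{1-u}$, and the second gives $I\lesssim\exp(-cC_1^{1/8}u)$. In both cases $I/z$ is as small as we wish for large $C_1$. Since $Dz=\omega$, the lemma follows. ∎

### 3.3 The case $\alpha\ge3/2$, $z\le1$

Whenever $\alpha\ge3/2$, let $L$ be the largest even integer not exceeding $c_0\alpha\log\sigma$. Since $t/w^2\le t/\varepsilon^2\le\alpha\sigma$, we have $w^2\sigma^\alpha/t\ge\sigma^{\alpha-1}/\alpha\ge\sigma^{\alpha/4}$. Also $\sigma\ge C_0\max\{1,Y/\log(e+Y)\}$. Choosing $c_0$ small and then $C_0$ large, we obtain $L\ge10\alpha$ and
$$\Xi\le\sigma^{-\alpha/8}w^2S^\alpha,\qquad L\gtrsim\Lambda.\tag{10}$$

Now let $z\le1$, so that $w=\omega\le1/4$. Take $T=Z+\sum_i h_q(N_i)$, with $q$ from (8) and the choices of Lemma 5. That lemma applies because $\lambda L\gtrsim C_0\Phi$.

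Lemma 3 with $\eta=\omega/(100\alpha)$ and $r=S$ bounds the fluctuation of $Z$ by $\omega P/10$. Lemma 4 and (10) give the same bound for $\sum_ih_q(N_i)$. Thus $|T-P|\le3\omega P/10$, which implies (5).

### 3.4 The case $z>1$

Here $\alpha>3/2$, and we keep $L$ from §3.3. Because $\Phi$ contains $e^{-z}$, we cannot afford to lose a constant factor in $\omega$. Put
$$\Delta=\tfrac14\min\{D\ell,w\}\ge D/4,\qquad\omega_1=\omega-\Delta.$$
The definition of $J$, together with (2), (3) and (10), gives
$$\alpha^\alpha t\le(C/C_0)^\alpha\Delta wS^\alpha,\qquad\lambda L\gtrsim C_0\Phi e^{\Delta/D}.\tag{11}$$

**The statistic.** Let $\lambda_0=\min\{\lambda/C_2,\ 10^5/L\}$, where the large constant $C_2$ is fixed below, before $C_0$. For large $C_0$ we have $\lambda_0\le1$. Let $g_1,g_2$ be the Fejér polynomials of degrees $m'=\max\{1,m-1\}$ and $L$. Put $a=m'^2\lambda_0/10$ and $b=40/L$. Then
$$0\le U(x)W(x)\le(1+a/x+x/b)^{-1}\qquad(x\ge\lambda_0).\tag{12}$$
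Moreover $b/a\le(w/(10D))^2e^{\omega_1/D}$. This is immediate if $\lambda_0=10^5/L$, and follows from (11) otherwise.

Set $x_0=\frac{w}{10D}\,ae^{\omega_1/\theta}$, and consider the scaled tangent line
$$\varphi(x)=e^{-\omega_1/2}\big((1-\theta)x_0^\theta+\theta x_0^{\theta-1}x\big).$$
We claim that
$$e^{-\omega_1/2}\le\frac{\varphi(x)}{x^\theta}\le e^{\omega_1/2}\Big(1+\frac w{10}\Big(\frac ax+\frac xb\Big)\Big).\tag{13}$$
The left inequality is concavity. For the right one, put $v_1=e^{-\omega_1/\theta}x_0/x$ and $v_2=e^{-\omega_1/(1-\theta)}x/x_0$. Then
$$e^{-\omega_1/2}\varphi(x)x^{-\theta}=(1-\theta)v_1^\theta+\theta v_2^{1-\theta}\le1+D(v_1+v_2).$$
Finally, $Dv_1=wa/(10x)$ and $Dv_2\le wx/(10b)$.

The line $\varphi$ meets $x^\theta$ at two points $\xi_1,\xi_2>0$. The secant of $x/(x+s)$ at these points is
$$\varphi_s(x)=\frac{\xi_1\xi_2+sx}{(s+\xi_1)(s+\xi_2)},$$
and $\int\varphi_s\,d\rho=\varphi$ by (1). Let $q$ be the polynomial (8) plus
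$$x^mU(x)Q(x)\int\frac{\varphi_s(x)\,d\rho}{U(-s)W(-s)}.$$
On $|x|=r\ge\lambda_0$, the modulus of this integral is at most $\varphi(r)\le C^\alpha r^\theta(1+Lr)$. So $q$ still satisfies (9). Take $T=Z+\sum_ih_q(N_i)$.

By concavity, the sign of $\varphi_s(x)-x/(x+s)$ does not depend on $s$. Since $U(-s)W(-s)\ge1$, it follows from (7) that the mean contribution of one symbol is
$$f(x)=x^\alpha+\chi(x)\,x^m\big(\varphi(x)-x^\theta\big),\tag{14}$$
where $\chi(x)$ lies between $0$ and $U(x)W(x)$.

**Margins.** Put $\gamma(x)=x^{-\alpha}\mathbb E\psi_{m+2}(N)\le1-e^{-x}$, and define
$$M_+(x)=e^{\omega/2}x^\alpha-f(x)-(e^{\omega/4}-1)\gamma(x)x^\alpha,$$
$$M_-(x)=f(x)-e^{-\omega/2}x^\alpha-(1-e^{-\omega/4})\gamma(x)x^\alpha.$$
We show that
$$\sum_iM_\pm(x_i)\ge c^\alpha(\Delta P+w\tilde P+wS^\alpha).\tag{15}$$

First let $x\ge\lambda_0$. Then $0\le\chi\le\max\{e^{-x},e^{-2L}\}$, so $\gamma\le(1+e^{-\omega}/10)(1-\chi)$. By (12), $\chi\cdot(a/x+x/b)\le1-\chi$. Hence (13) and (14) give
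$$\frac{M_+}{x^\alpha}\ge\chi\big(e^{\omega/2}-e^{\omega_1/2}\big)+(1-\chi)\Big(e^{\omega/2}-1-\frac{we^{\omega/2}}{10}-1.1(e^{\omega/4}-1)\Big),$$
$$\frac{M_-}{x^\alpha}\ge\chi\big(e^{-\omega_1/2}-e^{-\omega/2}\big)+(1-\chi)(1-e^{-\omega/4})\Big(e^{-\omega/4}-\frac{e^{-\omega}}{10}\Big).$$
We have $we^{\omega/2}\le3(e^{\omega/2}-1)$ and $2(e^{\omega/4}-1)\le e^{\omega/2}-1$. Therefore
$$M_\pm(x)\ge c^\alpha x^\alpha\big(\Delta+w(1-\chi)\big),\qquad 1-\chi\gtrsim\lambda_0/x+\min\{1,Lx\}.\tag{16}$$

Next let $x<\lambda_0$. We claim $|f(x)-x^\alpha|\le C^\alpha w\lambda_0^\alpha$, which implies $M_\pm(x)\ge-C^\alpha w\lambda_0^\alpha$.

- If $m\ge2$, combine $|U|\le(4\lambda_0/x)^{m-1}$ with the bound $|\varphi-x^\theta|\le C^\alpha wx^\theta\lambda_0/x$ from (13).
- If $m=1$, then $\theta>1/2$ and $|xU|\le\lambda_0$. The convex function $\varphi-x^\theta$ is at least $-wx^\theta$. It is $O(w\lambda_0^\theta)$ at $\lambda_0$ by (13). At $0$ it is at most $(1-\theta)x_0^\theta\lesssim D(w/D)^\theta\lambda_0^\theta\le w\lambda_0^\theta$.

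None of these constants depends on $C_2$. If $\lambda_0=10^5/L$, then $M_\pm(x)\ge c^\alpha wx^\alpha-C^\alpha w\lambda_0^\alpha$ for all $x$. Since $k\lambda_0^\alpha\le C_2^{-\alpha}P$, this proves (15) for large $C_2$.

Suppose instead that $\lambda_0=\lambda/C_2$. Put $\bar\beta=\max\{1,\beta\}\ge\alpha/2$. For $x\ge\lambda_0$,
$$x^\alpha(\Delta+w\lambda_0/x)\gtrsim w\lambda_0^\alpha(x/\lambda_0)^{\bar\beta}.$$
This is clear for $\alpha>2$. For $\alpha<2$, use $\Delta+w\lambda_0/x\ge\Delta^{1-\theta}(w\lambda_0/x)^\theta$ and $\Delta^{1-\theta}\ge((1-\theta)/8)^{1-\theta}\gtrsim1$. Jensen's inequality now gives
$$\sum_iM_\pm(x_i)\ge c^\alpha(\Delta P+w\tilde P)+wk\lambda_0^\alpha\big(c^\alpha C_2^{\alpha/2}-C^\alpha\big).$$
Again (15) follows for large $C_2$.

**Fluctuations.** Apply Lemma 3 with $\eta=\omega/(4\alpha)$ and $r=S/\sqrt{C_0}$, and apply the second part of Lemma 4. By the definition of $M_\pm$, the band (5) holds provided that both sums in (15) exceed
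$$(e^{\omega/4}-1)r^\alpha+\sqrt{(C\alpha)^\alpha tP}+\sqrt{\Xi\tilde P}+\Xi.$$
By (10), (11) and the AM–GM inequality, this quantity is at most $(CC_0^{-1/16})^\alpha(\Delta P+w\tilde P+wS^\alpha)$. So (5) holds for large $C_0$.

### 3.5 The case $1<\alpha<3/2$

Take $L=2\lceil c_0\log(e+k/t)\rceil$ and the choices of Lemma 5. By (4), $\lambda L\gtrsim C_0\varepsilon^{-1/\alpha}$, so that lemma applies. We also get
$$\varepsilon P\gtrsim C_0(k/L^2+t).\tag{17}$$
Let $q=q^\circ-x/\Gamma(1-\beta)=\int e^{-s}(\Pi_s-x)\,d\rho$, and define
$$T=\sum_i\big(\psi_1(N_i)+h_q(N_i)\big)-\lambda^\beta\Big(\sum_iN_i-n\Big).$$
Its mean is $\sum_if_0(x_i)$. Up to an additive constant, $T/\beta$ equals
$$\sum_i\frac{h_q(N_i)}\beta+\sum_ia_iN_i+\sum_ir_i,$$
where
$$a_i=\frac{\alpha x_i^\beta-\lambda^\beta}\beta,\qquad r_i=\frac{\psi_1(N_i)-x_i^\alpha-\alpha x_i^\beta(N_i-x_i)}\beta.$$
It suffices to show that each of the three sums is within $\varepsilon P/10$ of its mean with probability $1-\delta/6$. Symbols with $x_i=0$ do not fluctuate and can be ignored. Write $S_1=P^{1/\alpha}$, so that $S_1\ge S$ and $S_1\ge\max_ix_i$.

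*First sum.* We have
$$\Pi_s(x)-x=-\frac1{x+s}\Big(sx+\frac{sx(2x-\lambda)}{2s+\lambda}\,\frac{Q(x)}{Q(-s)}\Big).$$
Since $\lambda\ge1/L$, the argument for (9) gives $|\Pi_s-x|\le sC^L$ on $|x|=L$. As $\int se^{-s}d\rho\le\beta$, Cauchy's estimate gives $|h_q|\le\beta C^L$. By Hoeffding's inequality the deviation is at most $C^L\sqrt{kt}$. For small $c_0$ this is $O(k/L^2+t)$, which suffices by (17).

*Second sum.* If $x_i\ge\lambda$, then $|a_i|\lesssim Gx_i^\beta$, because $x_i\le k\lambda$. Otherwise $|a_i|\le\lambda^\beta\log(e\lambda/x_i)$. For $|v|\le c/(GS_1^\beta)$, the centered logarithmic moment generating function is therefore at most
$$v^2\sum_ix_ia_i^2e^{|va_i|}\lesssim v^2(G^2S_1^\beta P+k\lambda^{1+2\beta})\lesssim v^2G^2S_1^\beta P.$$
So the deviation is $O\big(PG(\sqrt{t/S_1}+t/S_1)\big)$. This suffices since $S_1\ge C_0G^2t/\varepsilon^2$.

*Third sum.* Log-convexity of $\Gamma$ gives $N(N-1)^\beta\le\psi_1(N)\le N^\alpha$ for $N\ge2$. Checking $N=0,1$ directly, we get $|\psi_1(N)-N^\alpha|\lesssim\beta N^\beta$ for all $N$. Comparing second derivatives of $x^\alpha/\beta$ and $x\log x$ then yields
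$$|r_i|\lesssim\max\{N_i,x_i\}^\beta(1+d_i),\qquad d_i=N_i\log(N_i/x_i)-N_i+x_i.$$
Chernoff's bound gives $\mathbb P(d_i>y)\le2e^{-y}$ and
$$\sum_i\mathbb P(N_i>10S_1)\le e^{-10S_1}\sum_i(x_i/S_1)^\alpha\le\delta/12.$$

Let $r_i'=r_i\mathbf 1\{N_i\le10S_1\}$. By Cauchy–Schwarz, $\mathbb Er_i^2\lesssim(1+x_i)^{2\beta}$, and for $j\ge2$,
$$\mathbb E|r_i'|^j\le j!\,C^jS_1^{\beta(j-2)}(1+x_i)^{2\beta}.$$
Concavity gives $\sum_i(1+x_i)^{2\beta}\le k(1+\lambda)^{2\beta}$. By Cauchy–Schwarz again, truncation moves the mean of the sum by $O(\sqrt k(1+\lambda)^\beta)$. Bernstein's inequality thus bounds the deviation by
$$C\big(\sqrt{kt}\,(1+\lambda)^\beta+tS_1^\beta\big).$$
Here $tS_1^\beta=Pt/S_1$ is small enough. If $\lambda<1$, the other term is $O(\sqrt{kt})$, which was handled with the first sum. If $\lambda\ge1$, it is $O(P\sqrt{t/n})$, which is also small enough.

This proves (5) in the last case, and hence Proposition 2. ∎

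## 4. The lower bound

If a test between two laws has both errors at most $\delta'=1.01\delta$, their Hellinger affinity is at most $2\sqrt{\delta'(1-\delta')}$. For $\delta\le1/3$ this is less than $e^{-t/200}$.

### 4.1 The term $V$

Consider the distribution proportional to $(y(k-1)^{1/\alpha},1,\dots,1)$, with $y\in[2,4]$. With $v=y(k-1)^{-\beta/\alpha}$,
$$-y\frac{dH_\alpha}{dy}=\frac\alpha\beta\Big(\frac{y^\alpha}{1+y^\alpha}-\frac v{1+v}\Big)\ge\frac\alpha{10\beta}\big(1-k^{-\beta/\alpha}\big)\gtrsim G.$$
Two values of $y$ at distance $C\varepsilon/G$ give entropies more than $2\varepsilon$ apart, at squared Hellinger distance $O(\varepsilon^2/(KG^2))$. Hence $n^*\gtrsim KG^2t/\varepsilon^2$.

Now put $s=\min\{\alpha\varepsilon,\log k\}$. If $s$ is bounded, we already have $n^*\gtrsim V$, so assume $s$ is large. Give weight $k^{1/\alpha}$ to $r=\lfloor e^{s/2}\rfloor$ symbols and weight $1$ to the others. In alternative $j$, multiply the $j$th large weight by $1+4\varepsilon$ and the other large weights by $1-4\varepsilon/(r-1)$.

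The total weight is unchanged and is at least $k$. The sum of $\alpha$th powers rises from at most $ke^{s}$ to more than $ke^{3\alpha\varepsilon}$. So the entropy gap exceeds $2\varepsilon$.

Under the null, the product of two one-sample likelihood ratios has mean at most $1$ for distinct alternatives, and at most $1+32\varepsilon^2/K$ for equal ones. With $n$ samples, the uniform mixture of alternatives therefore has $\chi^2$-divergence at most $r^{-1}e^{32n\varepsilon^2/K}$. Thus $n^*\gtrsim Ks/\varepsilon^2$, and $n^*\gtrsim V$.

### 4.2 Reduction to one block

It remains to treat noninteger $\alpha\le\log k$ with $B+J\ge C_0V$. Set
$$\lambda=c_1\max\{B,J\}/k,\qquad\Theta=\max\{1,J/B\}.$$
We prove $n^*\gtrsim k\lambda$. The constant $c_1$ is small, and $C_0$ is chosen last. Below, $o(\cdot)$ refers to $C_0\to\infty$ with $c_1$ fixed, uniformly in $k,\alpha,\varepsilon,\delta$.

If $J>B$, then (3) gives
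$$z\ge(cC_0)^\alpha\ell,\tag{18}$$
and so $J\le Be^z\le k$. In all cases, therefore, $B+J\lesssim\alpha k\varepsilon^{-1/\alpha}$. The weighted AM–GM inequality gives $V\gtrsim\alpha Kt^{1/\alpha}\varepsilon^{-1-1/\alpha}$. It follows that $k/t\ge(cC_0/\varepsilon)^\alpha$.

For the rest of the paper put
$$\tau=\lfloor t\rfloor,\quad\kappa=\Big\lfloor \frac k{2\tau}\Big\rfloor,\quad S=\kappa^{1/\alpha}\lambda,\quad\sigma=\frac S\alpha,\quad L=\lceil2\alpha\log\sigma\rceil,\quad M=\frac L{15}.$$
Then $S\gtrsim c_1C_0V/(Kt^{1/\alpha})$, $\sigma\lesssim(\kappa/\varepsilon)^{1/\alpha}$ and $\sigma\le\Theta Y$. These give
$$\frac\alpha\varepsilon+\frac1{\varepsilon^2}=o(S),\qquad\alpha=o(M),\qquad L\lesssim\log\kappa,\qquad\lambda L\le3c_1\Theta^2\Phi.\tag{19}$$
Since $M/S\le(\log\sigma)/\sigma$, we also have
$$(M/S)^\alpha\le1/\sigma=o(w^2)\qquad(\alpha\ge3/2).\tag{20}$$

Let $\nu_0,\nu_1$ be positive measures on $(0,M]$ of mass at most $\kappa$. Under hypothesis $i$, a *block* consists of $2\kappa$ Poisson intensities. Half of them equal $\lambda$. The other half are drawn independently from $\nu_i/\kappa$, completed to a probability measure by an atom at zero.

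Let $X_i$ and $P_i$ be the expectations of $X=\sum x$ and $P=\sum x^\alpha$ over the block. Put
$$y_i^\beta=P_i/X_i,\qquad\bar H_i=(\alpha\log X_i-\log P_i)/\beta.$$
Let $F_{ij}$ be the expected number of the $\kappa$ random symbols that have count $j$.

**Lemma 6.** Suppose $0<\eta\le1/\alpha$ and $|\bar H_0-\bar H_1|>2\varepsilon+\eta$. Suppose also that
$$\sum_{j\ge0}\big(\sqrt{F_{0j}}-\sqrt{F_{1j}}\big)^2\le10^{-4},\tag{21}$$
$$\frac{\int x^2d\nu_i}{X_i^2}+\frac{\int(x^\alpha-y_i^\beta x)^2d\nu_i}{\beta^2P_i^2}=o(\eta^2)\qquad(i=0,1).\tag{22}$$
Then $n^*\gtrsim k\lambda$.

*Proof.* By Chebyshev's inequality, with probability at least $1-10^{-6}$ a block satisfies
$$|X-X_i|\le\eta X_i/20,\qquad|P-y_i^\beta X|\le\beta\eta P_i/20.$$
Condition the block on this event, and take $\tau$ independent conditioned blocks. The inequalities are linear, so the block averages $\bar X,\bar P$ satisfy them too. The normalized vector of all intensities has entropy $\log(\tau\bar X)-\beta^{-1}\log(\bar P/\bar X)$. This is always within $\eta/2$ of $\log\tau+\bar H_i$.

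By (21), the two count laws of an unconditioned block are at Hellinger distance at most $10^{-2}$. Conditioning moves each law by at most $\sqrt2\cdot10^{-3}$. So the affinity is at least $1-10^{-4}$ for one block, and at least $e^{-t/200}$ for all blocks.

The total count is at least $\tau\kappa\lambda/2$, except with probability $e^{-\tau\kappa\lambda/8}\le\delta/100$. Given the intensities and the total count, the randomly ordered observations are i.i.d. from the normalized vector. If $n^*\le\tau\kappa\lambda/2$, we would obtain a test with both errors at most $1.01\delta$, which is impossible. ∎

We record two tools for checking (21) and (22). First, let $\nu$ be a signed measure on $(0,M]$ that annihilates polynomials of degree at most $L$. Expanding $e^{-x}$ and using $(2M)^j/j!\le e^{-j}$ for $j>L$, we get
$$\sum_j\Big|\int\frac{e^{-x}x^j}{j!}d\nu\Big|\le\sum_{j>L}\frac{2^j}{j!}\int x^jd|\nu|\le\frac{\sigma^{-\alpha}}{MS^\alpha}\int x^{\alpha+1}d|\nu|.\tag{23}$$
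When $\nu=\pm(\nu_1-\nu_0)$, this bounds the left side of (21).

Second, for $\alpha\ge3/2$ we have $\int x^2d\nu_i/X_i^2\le M/(\kappa\lambda)$ and $\beta\asymp\alpha$. So (22) follows from
$$\frac{\alpha^2M}{\kappa\lambda}+\frac{\int x^{2\alpha}d\nu_i}{P_i^2}=o(\alpha^2\eta^2).\tag{24}$$

### 4.3 Small $z$

**Lemma 7.** Let $0<2r\le v\le1/4$. There is a nonzero signed measure $\mu$ on $[Mr^2,M]$ that annihilates $x^j$ for all integers $-m\le j\le L$ and satisfies
$$\Big|\int x^\theta d\mu\Big|\gtrsim D\,e^{-C(Lv+mr/v)}\int x^\theta d|\mu|.$$

*Proof.* Define
$$x(\zeta)=M\frac{r^2-\zeta^2}{1-\zeta^2},\qquad\Psi(\zeta)=\Big(\frac{1-\zeta}{1+\zeta}\Big)^L\Big(\frac{\zeta-r}{\zeta+r}\Big)^m\frac1{(\zeta+v)^4}.$$
Let $\mu$ be the image of $\operatorname{Re}\Psi(iy)\,dy$ on $\mathbb R$ under $y\mapsto x(iy)$. For $-m\le j\le L$, the function $x(\zeta)^j\Psi(\zeta)$ is holomorphic on the closed right half-plane and is $O(|\zeta|^{-4})$. So its integral along the imaginary axis vanishes.

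For $s>0$, the function $\Psi\,x/(x+s)$ has exactly one pole in that half-plane, at the point $\zeta\in(r,1)$ with $x(\zeta)=-s$. The residue theorem gives $\int\frac{x}{x+s}d\mu=-2\pi s\Psi(\zeta)/|x'(\zeta)|$. Integrating against $\rho$ yields
$$\Big|\int x^\theta d\mu\Big|=2\sin(\pi\theta)\int_r^1|x(\zeta)|^\theta\Psi(\zeta)\,d\zeta.$$
The interval $[v,2v]$ contributes at least $cD(Mv^2)^\theta v^{-3}e^{-C(Lv+mr/v)}$. On the other hand $|\Psi(iy)|=(v^2+y^2)^{-2}$, so
$$\int x^\theta d|\mu|\le M^\theta\int(v^2+y^2)^{\theta-2}dy\lesssim(Mv^2)^\theta v^{-3}.\qquad∎$$

Suppose $z\le z_0$, where $z_0<1$ is a small constant. Then $\Theta=1$. Apply Lemma 7 with $v=c_2u/L$ and $r=c_2^2u^2/(\alpha L)$. Choose $c_2$ so that the exponential factor is at least $e^{-u/2}$. Put $\lambda_0=Mr^2$. By (19), $\lambda/\lambda_0\le Cc_1z^{-1/\alpha}$.

Let $\nu$ be the multiple of $x^{-m}\mu$ with $\int x^\alpha d|\nu|=\kappa\min\{\lambda,\lambda_0\}^\alpha$. Let $\nu_0,\nu_1$ be its negative and positive parts. Their masses are at most $\kappa$. Also $X_0=X_1$ and $S^\alpha\le P_i\le2S^\alpha$. Since $u\le\log(e/z)$ and $u\le\alpha$,
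$$\frac{|P_1-P_0|}{S^\alpha}\gtrsim De^{-u/2}\min\{1,\ z(Cc_1)^{-\alpha}\}\gtrsim\omega\min\{z^{-1/2},\ (C'c_1)^{-\alpha}\}.$$
For small $z_0$ and $c_1$ this gives $|\bar H_0-\bar H_1|>3\varepsilon$. Take $\eta=\varepsilon$, which is at most $1/\alpha$ because $\omega\le1/4$. Condition (21) follows from (23).

If $\alpha\ge3/2$, then $M/(\kappa\lambda)\le M\kappa^{-1/3}/S=o(\varepsilon^2)$. Also $\int x^{2\alpha}d\nu_i/P_i^2\le(M/S)^\alpha=o(w^2)$. This proves (24).

If $\alpha<3/2$, allow constants to depend on $c_1$. We have $\kappa\ge1/\varepsilon$ and $\lambda\asymp\varepsilon^{-1/\alpha}/\log\kappa$. The support of $\nu$ lies in $[c/\log\kappa,\ C\log\kappa]$. The number $y_i$ is a weighted power mean of the positive intensities, so it lies in $[c/\log\kappa,\ C\kappa]$. Moreover $y_i^\beta\le2\lambda^\beta$. On the support of $\nu$, therefore,
$$|x^\alpha-y_i^\beta x|/\beta\le x\max\{x,y_i\}^\beta|\log(x/y_i)|\lesssim\lambda^\beta\log^3\kappa.$$
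The left side of (22) is at most
$$\frac{C\log^6\kappa}{\kappa\lambda^2}\lesssim\varepsilon^2\kappa^{-1/3}\log^8\kappa=o(\varepsilon^2).$$
So Lemma 6 applies in both cases.

### 4.4 A measure with a nearly exact ratio

For larger $z$ we need to control the logarithmic separation to within $O(D)$.

**Lemma 8.** Let $\omega_0\ge2D$, and put
$$A=\frac{\min\{\omega_0,1\}}D,\qquad b=\frac M{2L^2},\qquad\lambda_0=\frac{b\,e^{-\omega_0/D}}{8m^2A^2}.$$
There is a finitely supported signed measure $\mu=\mu_+-\mu_-$ on $[\lambda_0,M]$ that annihilates $x^j$ for $-m\le j\le L$ and has the following properties, where $I_\pm=\int x^\theta d\mu_\pm$.

1. $I_+\ge\max\{1,e^{\omega_0-CD}\}\,I_->0$.
2. $\int x^\theta(\lambda_0/x+x/M)\,d|\mu|\lesssim I_-/A$.
3. Some atom $x_*\in[cbe^{-2\omega_0}/A,\ b]$ contributes at least a fixed fraction of whichever of $I_\pm$ it belongs to. Its contribution is $O(e^{\omega_0}I_-)$.

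*Proof.* Put $(A_1,A_3)=(A,1)$ if $\theta\le1/2$, and $(A_1,A_3)=(1,A)$ otherwise. Define
$$a=2m^2\lambda_0,\quad x_1=2A_1a,\quad x_2=A_3e^{\omega_0/\theta}x_1,\quad x_3=A_1e^{\omega_0/(1-\theta)}x_2.$$
Then $b=2A_3x_3$, and consecutive terms of $a,x_1,x_2,x_3,b$ have ratio at least $2$.

*The three central points.* Define $p_1,p_3$ by $p_1+p_3=1$ and $p_1x_1+p_3x_3=x_2$. Then $p_1\asymp1$ and $p_3\asymp x_2/x_3$. Put $E_i=p_ix_i^\theta$, $E=e^{-\omega_0}x_2^\theta$ and $d=\min\{\theta,1-\theta\}\asymp D$. Since $A^d\le D^{-d}\lesssim1$,
$$E_1\asymp E/A_3,\qquad E_3\asymp E/A_1.$$
Direct calculation gives $E_1+E_3=E+E_j(1-(x_1/x_3)^d)$, where $j=3$ if $\theta\le1/2$ and $j=1$ otherwise. Here $E_j\lesssim E/A$, and $1-(x_1/x_3)^d\lesssim\min\{1,D\log A+\omega_0\}\lesssim DA$. Thus
$$E\le E_1+E_3\le(1+CD)E.\tag{25}$$

*The measure.* Let
$$U(x)=T_m(1-2\lambda_0/x)=\prod_j(1-a_j/x),\qquad W(x)=T_L(1-2x/M)=\prod_j(1-x/b_j).$$
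Order the $a_j$ decreasingly and the $b_j$ increasingly. The formulas for Chebyshev roots and derivatives give
$$\sum_j a_j=a,\qquad a_j\lesssim a/j^2,\qquad|U'(a_j)|\gtrsim a^{1/2}a_j^{-3/2},$$
$$\sum_j b_j^{-1}=b^{-1},\qquad b_j\gtrsim bj^2,\qquad|W'(b_j)|\gtrsim(bb_j)^{-1/2}.$$
Let $\mu$ assign to each pole of
$$R(x)=-\frac{(x_2-x_1)(x_3-x_2)}{U(x)W(x)(x-x_1)(x-x_2)(x-x_3)}$$
its residue. For $-m\le j\le L$, the function $x^jR$ is regular at $0$ and is $O(x^{-2})$ at infinity. So its residues sum to zero, which gives the required cancellations.

At $x_1,x_2,x_3$ the weights are $-p_1,\ 1,\ -p_3$, each multiplied by
$$1/(UW)(x_i)=1+O(a/x_i+x_i/b)\in[1,4].$$
For $i=1,3$ we have $a/x_i+x_i/b\lesssim1/A_i$. The atoms $a_j$ contribute at most $Ca^{1+\theta}x_1^{-1}\sum_j j^{-3}\lesssim E_1/A_1$ to $\int x^\theta d|\mu|$. The atoms $b_j$ contribute at most $Cx_2x_3b^{\theta-2}\sum_j j^{-3}\lesssim E_3/A_3$. Both amounts are $O(E/A)$. Since $D\le1/A$, we conclude that
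$$E\le I_-\le(1+C/A)E,\qquad I_+\asymp e^{\omega_0}E.\tag{26}$$

These estimates prove property 2 for all atoms except $x_2$. By convexity of $x^{\theta\pm1}$, the contribution of $x_2$ is at most four times that of $x_1$ and $x_3$ together. For property 3, take $x_*=x_2$ if $\theta\le1/2$, and $x_*=x_3$ otherwise.

*The ratio.* The residue theorem for $R(x)\,x/(x+s)$, together with (1), gives
$$I_+-I_-=\int\frac{s\,(x_2-x_1)(x_3-x_2)}{(s+x_1)(s+x_2)(s+x_3)}\,\frac{d\rho}{U(-s)W(-s)}>0.$$
With $U$ and $W$ replaced by $1$, the integral equals $x_2^\theta-E_1-E_3$. We have $U(-s)\le e^{a/s}$, $W(-s)\le e^{s/b}$ and $s^\theta x_2/(s+x_2)\le x_2^\theta$. So the loss caused by $U$ and $W$ is at most
$$CDx_2^\theta\int_0^\infty\frac{x_3\big(\min\{1,x_1/s\}+\min\{1,s/x_3\}\big)}{(s+x_1)(s+x_3)}\,ds\lesssim Dx_2^\theta.$$
By (25), $I_+-I_-\ge E(e^{\omega_0}-1-CDe^{\omega_0})$. Divide by $I_-$, and use (26) together with $(e^{\omega_0}-1)/A\le De^{\omega_0}$. This gives $I_+/I_-\ge e^{\omega_0}(1-CD)$, which proves property 1 for small $D$. For $D$ bounded below, property 1 follows from (26). ∎

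### 4.5 The case $z>z_0$

Take $\varepsilon_0\le z_0/4$, so that $\alpha>3/2$. Set
$$(\Delta,\omega_0)=\begin{cases}(D,\ \omega+C_2D),&J\le B,\\(D\ell,\ \omega-2D\ell),&J>B,\end{cases}$$
where $C_2\ge2$ is fixed below. In the second case (18) gives $\omega_0\ge\omega/2\ge2D$, and (3) gives $\Theta\le e^\ell$.

Apply Lemma 8. In both cases $A\asymp w/D$ and $\lambda_0L\gtrsim\Theta^2\Phi$, with constants depending only on $z_0$ and $C_2$. By (19), a small $c_1$ ensures $\lambda\le\lambda_0\le1$.

Let $\nu=\nu_+-\nu_-$ be the positive multiple of $x^{-m}\mu$ for which
$$P_-:=\int x^\alpha d\nu_-=c_3S^\alpha AD/\Delta.$$
By property 2, the mass of $|\nu|$ is at most $CP_-/(A\lambda_0^\alpha)$. This is at most $\kappa/4$ for a small $c_3$ that does not depend on $C_2$. Property 2 also gives
$$\int x^{\alpha+1}d|\nu|\lesssim MP_-/A\le MS^\alpha.\tag{27}$$

Let $\nu_0$ and $\nu_1$ be $\nu_-$ and $\nu_+$ respectively, each with an extra atom of mass $\kappa/2$ at $\lambda$. Then $X_0=X_1$. By (23) and (27), the left side of (21) is $o(1)$.

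The symbols of intensity $\lambda$ add $\frac32S^\alpha$ to both $P_i$. For $v,y\ge0$,
$$\log\frac{e^v+y}{1+y}\ge v-y\min\{v,1\}.$$
Apply this with $y=\frac32S^\alpha/P_-$ and $v=\max\{0,\omega_0-CD\}$. Since $\min\{v,1\}\le AD$, property 1 gives
$$\log(P_1/P_0)\ge\omega_0-C_3\Delta,\tag{28}$$
where $C_3$ does not depend on $C_2$. Fix $C_2=C_3+2$.

Next we check (24) with $\eta=\Delta/\alpha$. As $A\le\omega_0/D$, we have $\lambda^\beta\le\lambda_0^{1/2}\lesssim1/(\alpha A^2)$. Also $\kappa\lambda=S^\alpha\lambda^{-\beta}$ and $\alpha M\lesssim M^\alpha$. So (20) gives
$$\frac{\alpha^2M}{\kappa\lambda}\lesssim\frac{(M/S)^\alpha}{A^2}=o(D^2).\tag{29}$$
By (27), (20) and (29),
$$\frac{\int x^{2\alpha}d\nu_i}{P_i^2}\lesssim\frac{M^\alpha}{AP_-}+\frac1\kappa=o(\Delta^2).\tag{30}$$

If $J\le B$, then (28) gives $\beta|\bar H_0-\bar H_1|\ge\omega+2\Delta$, and Lemma 6 finishes the proof.

**The case $J>B$.** We obtain the missing separation by changing the mass of one atom. The definition of $J$ gives
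$$\sigma^\alpha\Delta w\le c_1^\alpha.\tag{31}$$
With (20), this implies $\Delta=o(w)$, so $P_-\ge S^\alpha$ and $\eta\le1/\alpha$. It also implies $\sigma^\alpha\le z/w^2\le z\sigma$, so $L\lesssim\log z$. By (18), $1/z=o(1)$ and $D=\omega/z=o(1)$.

Let $g$ be the mass of $|\nu|$ at $x_*$. Multiply this mass by $1+C_4\Delta$ if the atom belongs to $\nu_+$, and by $1-C_4\Delta$ otherwise. By property 3 and (28), a large enough constant $C_4$ gives
$$\log(P_1/P_0)\ge\omega+2\Delta.$$
Since $C_4\Delta=o(1)$, the masses of $\nu_0,\nu_1$ remain at most $\kappa$, and (29) and (30) remain valid.

We must bound the effect on the numbers $F_{ij}$. Put $P_*=gx_*^\alpha$, so that $P_*\le C^\alpha S^\alpha w/\Delta\le C'^\alpha AS^\alpha$. Let $r=m$ if $\theta\le1/2$, and $r=m+1$ otherwise. Then $r\ge2$, and $\alpha-j\ge1/2$ for all $j<r$. We claim that
$$x_*^{r-\alpha}\le C^\alpha,\qquad\frac\lambda{x_*^2}\le\frac1{\alpha A^2}.$$
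Both follow from $1\le1/x_*\lesssim LAe^{2\omega}$ and $A\le z\le\alpha/D$. The first is trivial for $\theta>1/2$. For $\theta\le1/2$ it uses $D^{-\theta}\lesssim1$. For the second, $\lambda/x_*^2\lesssim\alpha^{-2}Le^{4\omega-z/2}$, and $4\omega=4Dz\le z/4$.

Let $F_j$ and $F_j'$ be the expected counts before and after the change, for the hypothesis that was changed. We use $(\sqrt{F_j}-\sqrt{F_j'})^2\le(F_j-F_j')^2/F_j$.

For $j\ge r$, we have $F_j\ge ge^{-x_*}x_*^j/j!$. These terms total at most
$$C\Delta^2gx_*^r/r!\le C^\alpha\Delta^2P_*/\alpha^\alpha.$$
For $j<r$, the extra atom at $\lambda$ gives $F_j\ge\kappa\lambda^j/(6\,j!)$, while $|F_j-F_j'|\le C_4\Delta gx_*^j/j!$. These terms total at most
$$C\Delta^2\sum_{j<r}\frac{g^2x_*^{2j}}{j!\,\kappa\lambda^j}=C\Delta^2\frac{P_*^2}{S^\alpha}\sum_{j<r}\frac{(\lambda/x_*^2)^{\alpha-j}}{j!}\le C\Delta^2\frac{P_*^2}{S^\alpha}\,\frac{e^\alpha}{A\alpha^\alpha}\le\frac{C^\alpha\Delta^2P_*}{\alpha^\alpha}.$$
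By (31), both totals are at most $C^\alpha\Delta w\sigma^\alpha\le(Cc_1)^\alpha$. For small $c_1$, the triangle inequality gives (21).

Finally, the term $j=1$ of the last sum shows that $|X_0-X_1|=C_4\Delta gx_*\le\sqrt{\kappa\lambda}$. By (29), $\alpha|\log(X_1/X_0)|=o(\Delta)$. Hence $\beta|\bar H_0-\bar H_1|>\omega+\Delta$, and Lemma 6 applies.

In every case $n^*\gtrsim k\lambda\gtrsim B+J$. Together with §4.1, this completes the proof of Theorem 1. ∎

## References

1. A. Adibi and P. Krysta, *Tight sample bounds for Rényi and min-entropy estimation*, arXiv:2607.16966.
2. A. Adibi and P. Krysta, *Optimal Rényi and logarithmic additive functional entropy estimation*, arXiv:2610.28999.
3. M. Skórski, *Birthday estimators are uniformly optimal for Rényi entropy*, arXiv:2610.28581.
4. Q. Wang, *Settling the sample complexity of Rényi entropy estimation*, arXiv:2610.10389.
5. Q. Wang, *Optimal min-entropy estimation with high probability*, arXiv:2611.23116.
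6. J. Acharya, A. Orlitsky, A. T. Suresh and H. Tyagi, *Estimating Rényi entropy of discrete distributions*, IEEE Trans. Inform. Theory 63 (2017).
7. G. Valiant and P. Valiant, *Estimating the unseen: an $n/\log n$-sample estimator for entropy and support size, shown optimal via new CLTs*, STOC 2011.
8. J. Jiao, K. Venkat, Y. Han and T. Weissman, *Minimax estimation of functionals of discrete distributions*, IEEE Trans. Inform. Theory 61 (2015).
9. Y. Wu and P. Yang, *Minimax rates of entropy estimation on large alphabets via best polynomial approximation*, IEEE Trans. Inform. Theory 62 (2016), 3702–3720.
10. Y. Hao and A. Orlitsky, *Unified sample-optimal property estimation in near-linear time*, arXiv:1911.03105.
11. L. Wu, *A new modified logarithmic Sobolev inequality for Poisson point processes and several applications*, Probab. Theory Related Fields 118 (2000), 427–438.
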